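# Heat equation with a nonlinear boundary condition in uniformly local $L^r$ spaces: existence for all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishige and Sato solved the heat equation with the boundary condition $\partial_\nu u=|u|^{p-1}u$ in uniformly local $L^r$ spaces for $r\ge N(p-1)$, except in the doubly critical case $r=N(p-1)=1$. We prove an existence theorem with the same estimates for all $p>1$ and all $1\le r<\infty$, in uniformly Lipschitz domains. For $r\ge N(p-1)$ our hypothesis is theirs, and the doubly critical case is included. For $r=1$ our hypothesis at the boundary is, up to a constant, a condition that Hisa and Ishige showed to be necessary for nonnegative solutions. It becomes sufficient once solutions may change sign. For $r<N(p-1)$ we also show that the original hypothesis of Ishige and Sato suffices on the half-line, but not in the half-space if $r\ge 2p$.

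## 1. Introduction

We study the solvability of
$$
\begin{cases}
\partial_tu=\Delta u,&x\in\Omega,\ t>0,\\
\partial_\nu u=f(u):=|u|^{p-1}u,&x\in\partial\Omega,\ t>0,\\
u(x,0)=\varphi(x),&x\in\Omega,
\end{cases}\tag{1.1}
$$
where $p>1$, $\Omega\ne\mathbf R^N$ is a domain and $\nu$ is its outer normal. Put $a=1/(p-1)$ and $p_*=1+1/N$. The problem is invariant under the scaling $u\mapsto R^au(Rx,R^2t)$.

Write $\Omega(x,\rho)=\Omega\cap B(x,\rho)$ and, for $1\le r<\infty$,
$$
\|\varphi\|_{r,\rho}=\sup_{x\in\overline\Omega}\|\varphi\|_{L^r(\Omega(x,\rho))}.
$$
Let $\mathcal L^r_{uloc}(\Omega)$ be the closure of $BUC(\Omega)$ in this norm. The space does not depend on $\rho$. Ishige and Sato [9, Theorem 1.1] considered uniformly regular $C^1$ domains and exponents with
$$
r\ge N(p-1),\qquad (p,r)\ne(p_*,1).\tag{1.2}
$$
Their result concerns $\varphi\in\mathcal L^r_{uloc}(\Omega)$ such that
$$
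\rho^{a-\frac Nr}\|\varphi\|_{r,\rho}\le\gamma,\tag{1.3}
$$
where $\gamma$ is small and $\rho$ is less than a radius determined by $\Omega$. It provides a solution, on a time interval of length comparable to $\rho^2$, with
$$
\|u(t)\|_{r,\rho}+t^{\frac N{2r}}\|u(t)\|_{L^\infty(\Omega)}\le C\|\varphi\|_{r,\rho}.\tag{1.4}
$$

Hisa and Ishige [8] later studied nonnegative solutions in $\Omega=\mathbf R^N_+$. They gave sufficient conditions for measures when $p<p_*$, in Morrey spaces with exponent larger than one, and in Orlicz classes when $p=p_*$. They also proved [8, Theorem 1.1] that a nonnegative solution on $[0,T)$ can exist only if
$$
\sup_{z\in\partial\Omega}\ \sup_{0<R<\sqrt T}R^{a-N}\int_{\Omega(z,R)}\varphi\,dx\le C.\tag{1.5}
$$
For $p=p_*$ they obtained the stronger necessary condition
$$
\sup_{z\in\partial\Omega}\int_{\Omega(z,R)}\varphi\,dx\le C\big[\log(e+\sqrt T/R)\big]^{-N},\qquad 0<R<\sqrt T.\tag{1.6}
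$$
Hence (1.2) cannot be relaxed by any method that preserves positivity.

For the equation $\partial_tu=\Delta u+|u|^{p-1}u$, solutions need not preserve positivity. Haraux and Weissler [7] found nontrivial solutions with zero initial value. Cazenave, Dickstein, Naumkin and Weissler [2] found sign-changing solutions for positive homogeneous data that admit no nonnegative solution. At the Fujita exponent, Torebek [15] constructed a solution whose mass vanishes logarithmically as $t\to0$, and superposed finitely many copies on a bounded datum to disprove uniqueness. In this paper we use nonuniqueness of this kind to prove existence for (1.1), and thereby remove (1.2).

We assume that $\Omega$ is *uniformly Lipschitz*, in the following sense. There are $L\ge1$ and $\rho_*\in(0,\infty]$ such that every $z\in\partial\Omega$ has a chart $\Psi_z:B(0,\rho_*)\to\mathbf R^N$ with
$$
\Psi_z(0)=z,\qquad L^{-1}|x-y|\le|\Psi_z(x)-\Psi_z(y)|\le L|x-y|,\qquad \Psi_z(x)\in\Omega\iff x_N>0 .
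$$
Uniformly regular $C^1$ domains have this property. For the epigraph of a Lipschitz function we may take $\rho_*=\infty$. We denote the surface measure by $\sigma$. The notion of solution is that of [9].

**Definition 1.1.** A function $u\in C(\overline\Omega\times(0,T])$ is an *$L^r_{uloc}$-solution* of (1.1) on $[0,T]$ if:

- for all $\tau>0$ and $R>0$, it is bounded for $t\ge\tau$ and belongs to $L^2(\tau,T;W^{1,2}(\Omega(0,R)))$;
- the map $t\mapsto u(t)$ is continuous on $[0,T]$ for the norm $\|\cdot\|_{r,1}$, with $u(0)=\varphi$;
- for all $\phi\in C_0^\infty(\mathbf R^N\times(0,T))$,
$$
\int_0^T\!\!\int_\Omega(-u\,\partial_t\phi+\nabla u\cdot\nabla\phi)\,dx\,dt=\int_0^T\!\!\int_{\partial\Omega}f(u)\phi\,d\sigma\,dt.
$$

Our main result is stated in terms of
$$
[\varphi]_{r,\rho}:=\rho^{a-\frac Nr}\|\varphi\|_{r,\rho}+\sup_{z\in\partial\Omega}\ \sup_{0<R\le\rho}R^{a-\frac Nr}\|\varphi\|_{L^r(\Omega(z,R))}.\tag{1.7}
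$$

**Theorem 1.1.** *Let $N\ge1$, $p>1$ and $1\le r<\infty$, and let $\Omega$ be uniformly Lipschitz. There are positive constants $\gamma$ and $C$, depending only on $N$, $L$, $p$ and $r$, with the following property. If $\varphi\in\mathcal L^r_{uloc}(\Omega)$ and $[\varphi]_{r,\rho}\le\gamma$ for some $\rho\in(0,\rho_*)$, then (1.1) has an $L^r_{uloc}$-solution on $[0,\rho^2]$ satisfying (1.4).*

The next two theorems concern whether the second term of (1.7) is needed when $r<N(p-1)$.

**Theorem 1.2.** *Let $\Omega=(0,\infty)$ and $1\le r<p-1$. For every $\varphi\in\mathcal L^r_{uloc}(\Omega)$ and every $\rho>0$, problem (1.1) has an $L^r_{uloc}$-solution on $[0,\rho^2]$. Moreover, there are $\gamma,C>0$, depending only on $p$ and $r$, such that under (1.3) the solution can be chosen to satisfy (1.4).*

**Theorem 1.3.** *Let $\Omega=\mathbf R^N_+$ and $2p\le r<N(p-1)$. There is $A=A(N,p)>0$ with the following property. If $\zeta\in C_0^\infty(\mathbf R^N)$ equals $1$ near the origin, then (1.1) with $\varphi=A|x|^{-a}\zeta$ has no $L^r_{uloc}$-solution, of any sign, on any time interval.*

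Some comments on these statements follow.

(i) If $r\ge N(p-1)$, the second term of (1.7) is at most the first. Thus Theorem 1.1 recovers the existence theorem of [9]. It shows that this theorem holds, with the same hypothesis, at the excluded pair $(p,r)=(p_*,1)$.

(ii) For $r=1$ the second term of (1.7) is the quantity in (1.5). In the half-space, Theorem 1.1 therefore covers, up to a constant factor, every datum in $\mathcal L^1_{uloc}$ that has a nonnegative solution. By (1.6) it also covers data that have none. An example for $p=p_*$ is $|x|^{-N}|\log|x||^{-3/2}\mathbf 1_{B(0,1/2)}$.

(iii) The main case is $r=1$, $p_*\le p\le2$. There positivity and uniqueness are necessarily lost (Remark 4.1). For $r>1$ or $p<p_*$, Theorem 1.1 is a version for Lipschitz domains of [8, Theorems 1.3 and 1.4].

(iv) By Theorems 1.1 and 1.2, on the half-line the theorem of [9] holds for all $p$ and $r$ with no change of hypothesis.

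(v) The data in Theorem 1.3 can have arbitrarily small $L^r$ norm, while $[\varphi]_{r,\rho}$ stays bounded. So in general the second term of (1.7) cannot be dropped, and its smallness cannot be replaced by finiteness.

Since $\|\varphi\|_{1,\rho}\to0$ as $\rho\to0$ for $\varphi\in\mathcal L^1_{uloc}(\Omega)$, Theorem 1.1 has the following consequence.

**Corollary 1.1.** *Let $p=p_*$ and let $\Omega$ be uniformly Lipschitz.*

*(i) Every $\varphi\in\mathcal L^1_{uloc}(\Omega)$, in particular every $\varphi\in L^1(\Omega)$, has an $L^1_{uloc}$-solution on $[0,T]$ for some $T>0$.*

*(ii) If $\rho_*=\infty$ and $\|\varphi\|_{L^1(\Omega)}\le\gamma/2$, then for every $T>0$ there is such a solution with $t^{N/2}\|u(t)\|_{L^\infty(\Omega)}\le C\|\varphi\|_{L^1(\Omega)}$.*

By contrast, in the half-space all positive solutions blow up in finite time when $p=p_*$ [3, 4].

**Remark 1.1.** We do not know whether (1.3) alone suffices when $N\ge2$ and $1\le r<\min\{2p,N(p-1)\}$.

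The proof in the main case rests on the following observation. If $p_*\le p\le2$, then $d=N-a$ lies in $[0,N-1]$, so $\partial\Omega$ carries $d$-dimensional measures $\lambda$. Under the boundary condition, the heat flow of a small measure $\theta\lambda$ changes its density roughly according to $\partial_t\theta\approx f(\theta)/t$. Every backward solution of this equation tends to $0$ as $t\to0$. Hence mass of either sign can be created from zero initial data. For a single point, this is the boundary analogue of the mechanism in [15].

We place $d$-dimensional sets in $\partial\Omega$ at all positions and scales. On them we create exactly the mass that cancels, at the same position and scale, the mass of $\varphi$ and of the error terms. Cantor sets were used before in related problems to obstruct nonnegative solutions; see [14].

Section 2 collects linear estimates. Theorem 1.1 is proved in Sections 3 and 4, and Theorems 1.2 and 1.3 in Section 5.

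## 2. Preliminaries

Scaling does not change $L$, so in Sections 2–4 we take $\rho=1<\rho_*$. We may assume $\varphi\not\equiv0$. The letters $c$ and $C$ denote positive constants depending only on $N$, $L$, $p$ and $r$. Set $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Sigma=\partial\Omega\times(0,1]$. For $x\in\mathbf R^N$, $z\in\partial\Omega$ and $0<R\le1$, the charts give
$$
\sigma(B(x,R))\le CR^{N-1},\qquad \sigma(B(z,R))\ge cR^{N-1},\qquad |\Omega(x,1)\cap\{\delta\le R\}|\le CR.\tag{2.1}
$$

Let $G$ be the Neumann heat kernel of $\Omega$ and $S(t)$ its semigroup, so that $S(t)1=1$. Put
$$
k(x,t)=\sqrt t\,(|x|+\sqrt t)^{-N-1}.
$$
The value of $k$ changes by a bounded factor if $t$ changes by a bounded factor or $x$ is shifted by $O(\sqrt t)$.

The Neumann form of $\Omega$ satisfies volume doubling and the Poincaré inequality up to unit scale. This yields Gaussian bounds for $G$ and Hölder estimates for local solutions; see [13] and [6, Chapters 2 and 3]. We use them in the following form. There is $\alpha=\alpha(N,L)\in(0,1)$ such that, for $x,y,z\in\overline\Omega$ and $0\le s<t\le1$,
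$$
0\le G(x,y,t)\le Ce^{-c|x-y|^2/t}\,k(x-y,t),\tag{2.2}
$$
$$
G(x,y,t)\ge ct^{-N/2}\quad\text{if }|x-y|\le c\sqrt t,\tag{2.3}
$$
$$
|G(x,y,t-s)-G(x,z,t)|\le C\Big(\frac{|y-z|+\sqrt s}{\sqrt t}\Big)^{\alpha}\big[k(x-y,t-s)+k(x-z,t)\big].\tag{2.4}
$$
Inequality (2.4) is the Hölder estimate when $|y-z|+\sqrt s\le c\sqrt t$, and follows from (2.2) otherwise.

For a nonnegative measure or function $\mu$, let
$$
K(t)\mu(x)=\int k(x-y,t)\,d\mu(y),\qquad \|\mu\|=\sup_{\mathbf R^N}K(1)\mu .
$$
For functions, $\|\mu\|\le C\|\mu\|_{1,1}$. For $t\le1$ we have
$$
\|K(t)\mu\|_{1,1}+t^{N/2}\|K(t)\mu\|_{L^\infty}\le C\|\mu\|,\tag{2.5}
$$
$$
K(t)\mu(x)\le C\sup_{R\ge\sqrt t}R^{-N}\mu(B(x,R))\le Ct^{-N/2}\sup_{y}\mu(B(y,\sqrt t)).\tag{2.6}
$$
For a function $g$ on $\Sigma$ define
$$
\mathcal Gg(x,t)=\int_0^t\!\!\int_{\partial\Omega}G(x,y,t-s)g(y,s)\,d\sigma(y)\,ds .
$$
Define $\mathcal Kg$ in the same way with $k(x-y,t-s)$ in place of $G$.

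**Lemma 2.1.** *For $x,z\in\mathbf R^N$ and $s,\tau\in(0,1]$,*
$$
\int_{\partial\Omega}k(y-z,s)\,d\sigma(y)\le\frac C{\delta(z)+\sqrt s},\tag{2.7}
$$
$$
\int_{\partial\Omega}k(x-y,\tau)k(y-z,s)\,d\sigma(y)\le C\Big[\frac1{\sqrt\tau}+\frac1{\delta(z)+\sqrt s}\Big]k(x-z,\tau+s).\tag{2.8}
$$

**Proof.** Let $D=\delta(z)+\sqrt s$. We have $\sigma(B(z,R))\le C(R^{N-1}+R^N)$ for all $R>0$. Summing over the radii $2^jD$ bounds the integral in (2.7) by $C\sqrt s\,(D^{-2}+D^{-1})\le C/D$.

Since $k(x,t)$ is comparable to $\min\{t^{-N/2},\sqrt t\,|x|^{-N-1}\}$, we have the 3P inequality (cf. [1])
$$
\min\{k(x-y,\tau),k(y-z,s)\}\le Ck(x-z,\tau+s).
$$
Bounding the larger factor by the sum of the two and using (2.7), we obtain (2.8). $\Box$

In particular, for $0<s<t\le1$,
$$
\int_{\partial\Omega}k(x-y,t-s)k(y-z,s)\,d\sigma(y)\le Cs^{-1/2}(1-s/t)^{-1/2}k(x-z,t),\tag{2.9}
$$
$$
\int_{\partial\Omega}k(x-y,t)k(y-z,s)\,d\sigma(y)\le Cs^{-1/2}k(x-z,t).\tag{2.10}
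$$

**Lemma 2.2.** *Let $\varphi\in\mathcal L^r_{uloc}(\Omega)$. Suppose that*
$$
u=S(t)\varphi+\mathcal Gf(u)\quad\text{in }\overline\Omega\times(0,1],\tag{2.11}
$$
*with absolutely convergent integrals. Suppose also that $u$ is bounded away from $t=0$ and that $\|\mathcal Gf(u)(t)\|_{r,1}\to0$ as $t\to0$. Then $u$ is an $L^r_{uloc}$-solution on $[0,1]$.*

**Proof.** Let $\tau>0$. By the semigroup property, for $t>\tau$ the function $u$ is given by Duhamel's formula with the bounded initial value $u(\tau)$ and the bounded flux $f(u)$. By (2.2) and (2.4) it is uniformly continuous for $t\ge2\tau$.

Duhamel's formula defines a weak solution with locally finite energy. For compactly supported data this is the $L^2$ theory, and for bounded data it follows by truncation and the local energy inequality. Finally, $\|S(t)\varphi-\varphi\|_{r,1}\to0$ for $\varphi\in BUC(\Omega)$, and hence for $\varphi\in\mathcal L^r_{uloc}(\Omega)$ by density. $\Box$

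## 3. Proof of Theorem 1.1 in the case $r>1$ or $p\notin[p_*,2]$

Set $\Phi(t)=K(t)|\varphi|^r$. For all $p$ and $r$, Jensen's inequality, (2.6) and the assumption $[\varphi]_{r,1}\le\gamma$ give
$$
|S(t)\varphi|\le C_0\Phi^{1/r}\ \text{ in }\overline\Omega\times(0,1],\qquad \Phi^{1/r}\le C\gamma t^{-a/2}\ \text{ on }\Sigma.\tag{3.1}
$$
As in [12] and [8], we use a multiple of $\Phi^{1/r}$ as a majorant.

**Lemma 3.1.** *If $r>1$ or $p\notin[p_*,2]$, then $\mathcal K[\Phi^{p/r}]\le C\gamma^{p-1}\Phi^{1/r}$ in $\overline\Omega\times(0,1]$.*

**Proof.** By Hölder's inequality, (2.7) and (2.9),
$$
\int_{\partial\Omega}k(x-y,t-s)\Phi(y,s)^{1/r}\,d\sigma(y)\le C(t-s)^{-1/2}(t/s)^{\frac1{2r}}\Phi(x,t)^{1/r}.
$$
If $r>1$, we use $\Phi^{(p-1)/r}\le C\gamma^{p-1}s^{-1/2}$ on $\Sigma$ and integrate in $s$. If $r=1$ and $p<p_*$, we use $\Phi^{p-1}\le C\gamma^{p-1}s^{-N(p-1)/2}$, which follows from (2.5), and $N(p-1)<1$.

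Let $r=1$ and $p>2$. For $(y,s)\in\Sigma$ put $\Phi_\ell(y,s)=K(s)[|\varphi|\mathbf 1_{\{\delta\le\ell\}}](y)$. Suppose $\ell\le\sqrt s$, and let $\{z_j\}$ be a maximal $\ell$-separated subset of $\partial\Omega$. The balls $B(z_j,2\ell)$ cover $\{\delta\le\ell\}$, and
$$
\int_{\Omega(z_j,2\ell)}|\varphi|\,dx\le C\gamma\ell^{1-a}\sigma(B(z_j,\ell/2)).
$$
Thus $\Phi_\ell\le C\gamma\ell^{1-a}s^{-1/2}$ by (2.7). The chain rule for the nondecreasing function $\ell\mapsto\Phi_\ell$, together with (3.1), now yields
$$
\begin{aligned}
\Phi(y,s)^p&\le p\int_\Omega\Phi_{\delta(z)}(y,s)^{p-1}k(y-z,s)|\varphi(z)|\,dz\\
&\le C\gamma^{p-1}s^{-1/2}\int_\Omega\min\{1,\delta(z)/\sqrt s\}^{p-2}k(y-z,s)|\varphi(z)|\,dz .
\end{aligned}
$$
The assertion follows from (2.8), because
$$
\int_0^ts^{-1/2}\min\{1,\delta(z)/\sqrt s\}^{p-2}\Big[\frac1{\sqrt{t-s}}+\frac1{\delta(z)+\sqrt s}\Big]ds\le C.\qquad\Box
$$

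**Proof of Theorem 1.1 in the present case.** Consider the Borel functions with $|u|\le2C_0\Phi^{1/r}$, under the norm $\sup|u|/\Phi^{1/r}$. By Lemma 3.1, for small $\gamma$ the right side of (2.11) is a contraction of this set. Its fixed point satisfies (1.4) by (2.5).

By (2.2) and Lemma 3.1, $|\mathcal Gf(u)|^r\le Ce^{-c\delta(x)^2/t}\Phi$. We can write $|\varphi|^r\le A+\psi$, where $A$ is a constant and $\psi\ge0$ has arbitrarily small norm $\|\psi\|_{1,1}$. Then (2.1) and (2.5) give
$$
\|\mathcal Gf(u)(t)\|_{r,1}^r\le CA\sqrt t+C\|\psi\|_{1,1}.
$$
Hence Lemma 2.2 applies. $\Box$

## 4. Proof of Theorem 1.1 in the case $r=1$ and $p_*\le p\le2$

Put $d=N-a\in[0,N-1]$ and $\epsilon=\gamma^{(p-1)/p}$. Throughout, $\gamma$ is sufficiently small. For a constant $\eta\in(0,1/16)$, fixed in Lemma 4.1, and $m=0,1,\dots$, set
$$
\ell_m=\eta^m,\qquad t_m=\ell_m^2,\qquad I_m=(t_{m+1},t_m].
$$
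We first choose the sets on which mass is created.

**Lemma 4.1.** *Let $p<2$ and let $\eta$ be small. For $m\ge1$ there are points $z_i\in\partial\Omega$ and compact sets $Q_i\subset\partial\Omega\cap B(z_i,\ell_m)$, indexed by $i\in Z_m$, with the following properties. Here $E_0=\emptyset$ and $E_m=E_{m-1}\cup\bigcup_{i\in Z_m}Q_i$.*

*(a) The points $z_i$, $i\in Z_m$, are $3\ell_m$-separated, and every point of $\partial\Omega$ is within distance $\ell_{m-1}$ of one of them.*

*(b) $\operatorname{dist}(Q_i,E_m\setminus Q_i)\ge\ell_m$ for $i\in Z_m$.*

*(c) There is a measure $\lambda$ on $\bigcup_mE_m$ such that, for $i\in Z_m$,*
$$
\lambda(Q_i)=\ell_m^d,\qquad cR^d\le\lambda(Q_i\cap B(z,R))\le CR^d\quad(z\in Q_i,\ 0<R\le\ell_m).\tag{4.1}
$$

**Proof.** Since $d<N-1$, there is a compact Ahlfors $d$-regular subset of $\mathbf R^{N-1}$. It is a point if $d=0$, and a product of self-similar Cantor sets otherwise. Dilating it and applying a chart, we can place a set with (4.1) in any ball $B(z,\ell_m)$ with $z\in\partial\Omega$. The constants do not depend on $\eta$.

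Given $E_{m-1}$, take a maximal $3\ell_m$-separated subset $\{z_i\}$ of
$$
\{z\in\partial\Omega:\operatorname{dist}(z,E_{m-1})\ge2\ell_m\},
$$
and place such a set $Q_i$ in each $B(z_i,\ell_m)$. Then (b) and (c) hold.

Let $y\in\partial\Omega$. By (b), the ball $B(y,\ell_{m-1}/4)$ meets at most one of the sets that make up $E_{m-1}$. By (4.1), the intersection is covered by $C\eta^{-d}$ balls of radius $\ell_m$. So the points of $\partial\Omega\cap B(y,\ell_{m-1}/8)$ within distance $2\ell_m$ of $E_{m-1}$ have surface measure at most $C\eta^{N-1-d}\ell_{m-1}^{N-1}$. For small $\eta$ this is less than $\sigma(B(y,\ell_{m-1}/8))$. By maximality, some $z_i$ is within distance $\ell_{m-1}/8+3\ell_m$ of $y$. $\Box$

If $p<2$, we call the sets $Q_i$ *pieces*, and put $\chi_i=\chi_i^*=\ell_m^{-d}\mathbf 1_{Q_i}$ for $i\in Z_m$.

If $p=2$, the only piece is $\partial\Omega$. We set $\lambda=\sigma$, $E_0=\emptyset$ and $E_m=\partial\Omega$ for $m\ge1$. We let $\{z_i\}_{i\in Z_m}$ be a maximal $3\ell_m$-separated subset of $\partial\Omega$, and put
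$$
\chi_i(z)=c_i(\ell_m-|z-z_i|)_+,\qquad \chi_i^*=\ell_m^{-d}\mathbf 1_{B(z_i,2\ell_m)},
$$
where $c_i$ is chosen so that $\int\chi_i\,d\lambda=1$.

In both cases $\int\chi_i\,d\lambda=1$ and $\chi_i\le C\chi_i^*$. Also, by (2.6),
$$
K(t)[\mathbf 1_{E_m}\lambda]\le Ct^{-a/2}\qquad(0<t\le t_m).\tag{4.2}
$$

For a piece $Q\subset E_m$, a point $z\in Q$ and $t\le t_m$, define
$$
H_Q(y,t)=S(t)[\mathbf 1_Q\lambda](y),\quad q(y,z,t)=G(y,z,t)H_Q(y,t)^{p-1},\quad \kappa(z,t)=\int_{\partial\Omega}q(y,z,t)\,d\sigma(y).
$$
By (4.2), $H_Q\le Ct^{-a/2}$. By (2.3), (2.1) and (4.1), $H_Q(y,t)\ge ct^{-a/2}$ when $|y-z|\le c\sqrt t$. Using also (2.4) and (2.7), we get for $z,z'\in Q$
$$
q\le Ct^{-1/2}G,\qquad \frac ct\le\kappa(z,t)\le\frac Ct,\qquad |\kappa(z,t)-\kappa(z',t)|\le\frac Ct\Big(\frac{|z-z'|}{\sqrt t}\Big)^\alpha.\tag{4.3}
$$

Let $\Omega_0=\Omega\cap\{\delta>\ell_1\}$ and $\Omega_m=\Omega\cap\{\ell_{m+1}<\delta\le\ell_m\}$ for $m\ge1$. For $m\ge1$, partition $\Omega_m$ into Borel sets $A_i$, and $\partial\Omega\times I_m$ into Borel sets $W_i$, according to a nearest point $z_i$ with $i\in Z_m$. The spatial points of $A_i$ and $W_i$ are within distance $C\ell_m$ of $z_i$.

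For a real sequence $\xi=(\xi_i)$ indexed by $\bigcup_mZ_m$, write
$$
\langle\xi\rangle_m=\sum_{i\in Z_m}|\xi_i|\chi_i^*,\qquad\langle\xi\rangle_0=0.
$$
For $\tau\ge t_m$, the function $K(\tau)[\langle\xi\rangle_m\lambda]$ is comparable to $\sum_{i\in Z_m}|\xi_i|k(\cdot-z_i,\tau)$. Let $X$ be the set of all $\xi$ such that
$$
\begin{aligned}
&K(\tau)[\langle\xi\rangle_m\lambda]\le\gamma\tau^{-a/2}(\tau/t_m)^{\alpha/8}\ \text{ on }\partial\Omega\quad(m\ge1,\ t_m\le\tau\le1),\\
&\Big\|\sum_m\langle\xi\rangle_m\lambda\Big\|\le\|\varphi\|_{1,1}.
\end{aligned}\tag{4.4}
$$
Evaluating at $z_i$ with $\tau=t_m$ gives $|\xi_i|\le C\gamma\ell_m^d$. By Fatou's lemma, $X$ is a compact convex set in the product topology. The number $\xi_i$ will be the mass of the error on $W_i$.

Fix $\xi\in X$ and put
$$
b_i=\xi_i+\int_{A_i}\varphi\,dx .
$$
By (3.1), $b$ satisfies (4.4) with an extra factor $C$ on the right sides. In particular $\langle b\rangle_m\le C\gamma\mathbf 1_{E_m}$.

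We define $\theta(z,t)$ backward in time. For $t\in I_m$ and $z\notin E_m$, set $\theta=0$. For $z\in E_m$, solve
$$
\partial_t\theta=\kappa f(\theta)\ \text{ on }I_m,\qquad \theta(z,t_m)=\theta(z,t_m+0)-\sum_{i\in Z_m}b_i\chi_i(z).\tag{4.5}
$$
Write $\theta_m=\theta(\cdot,t_m)$ and
$$
\mu_m=|\varphi|\mathbf 1_{\Omega_m}dx+\big(\langle b\rangle_m+|\theta_m|^p\big)\lambda\qquad(m\ge0).
$$

**Lemma 4.2.** *We have*
$$
|\theta|\le C\gamma^{1/p},\tag{4.6}
$$
$$
\sum_{j\ge m}|\theta_j|^p\le C(m-n)^{-a}\mathbf 1_{E_n}+C\sum_{j>n}\langle b\rangle_j\qquad(m>n\ge0).\tag{4.7}
$$
*For $\lambda$-almost every $z$,*
$$
\theta(z,t)=\int_0^t\kappa f(\theta)(z,s)\,ds+\sum_{t_m<t}\ \sum_{i\in Z_m}b_i\chi_i(z).\tag{4.8}
$$
*Furthermore, for $j\ge0$ and $0<\tau\le1$,*
$$
K(\tau)\mu_j\le C\gamma\tau^{-a/2}\max\{1,\tau/t_j\}^{\alpha/8}\ \text{ on }\partial\Omega,\qquad \Big\|\sum_j\mu_j\Big\|\le C\|\varphi\|_{1,1}.\tag{4.9}
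$$

**Proof.** As long as $|\theta_j|\le1$, (4.3) gives $c|\theta_j|\le|\theta|\le|\theta_j|$ on $I_j$. Therefore
$$
|\theta_{j+1}|\le T(|\theta_j|)+C\langle b\rangle_{j+1},\qquad T(s):=s-c_1s^p.\tag{4.10}
$$
We take $c_1>0$ so small that $T$ is increasing and $1$-Lipschitz on $[0,1]$.

If $p<2$, each point undergoes at most one jump, so $|\theta|\le C\gamma$. If $p=2$, (4.10) gives $|\theta_j|\le(C\gamma/c_1)^{1/2}$ by induction. This proves (4.6).

Summing (4.10), and iterating it, we obtain respectively
$$
c_1\sum_{j\ge m}|\theta_j|^p\le|\theta_m|+C\sum_{j>m}\langle b\rangle_j,\qquad |\theta_m|\le T^{m-n}(1)\mathbf 1_{E_n}+C\sum_{n<j\le m}\langle b\rangle_j .
$$
Since the iterates satisfy $T^l(1)\le Cl^{-a}$, (4.7) follows.

The case $n=0$, $m=1$ of (4.7) gives the second inequality in (4.9). It also shows that, for $\lambda$-almost every $z$, the right side of (4.8) converges absolutely and $\theta(z,t)\to0$ as $t\to0$. Integrating (4.5) gives (4.8).

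It remains to prove the first inequality in (4.9). The part of $\mu_j$ containing $\varphi$ is bounded by (3.1). If $\tau\le t_j$, the remaining parts are bounded by (4.2) and (4.6). Suppose $\tau\in I_n$ with $n<j$. For $\langle b\rangle_j$ we use (4.4). For $|\theta_j|^p$ we use (4.6) and (2.7) if $p=2$. If $p<2$, we use (4.2), (4.4) and
$$
|\theta_j|^p\le|\theta_j|\le C\gamma\mathbf 1_{E_n}+\sum_{n<m\le j}\langle b\rangle_m.\qquad\Box
$$

All errors will be compared with one function. Let $\omega(s)=\min\{s,1/s\}^{\alpha/4}$. By (4.9), on $\Sigma$ we have
$$
0<M(y,t):=\sum_{j\ge0}\omega(t/t_j)K(t)\mu_j(y)\le C\gamma t^{-a/2}.\tag{4.11}
$$
The approximate solution and its flux are
$$
U(y,t)=\int G(y,z,t)\theta(z,t)\,d\lambda(z),\qquad F(y,t)=\int q(y,z,t)f(\theta(z,t))\,d\lambda(z).
$$

**Lemma 4.3.** *On $\Sigma$,*
$$
|U|\le C\gamma^{1/p}t^{-a/2},\qquad |F|\le Ct^{-1/2}M,\qquad |f(U)-F|\le C\epsilon t^{-1/2}M.\tag{4.12}
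$$

**Proof.** The first two bounds follow from (4.2), (4.3) and (4.6). Fix $y\in\partial\Omega$ and $t\in I_m$. For a piece $Q\subset E_m$, let $U_Q$ and $F_Q$ be the integrals defining $U$ and $F$, restricted to $Q$.

*Step 1: one piece.* Let $z'$ be a point of $Q$ nearest to $y$, and put $\theta'=\theta(z',t)$. We compare both $f(U_Q)$ and $F_Q$ with
$$
f(\theta'H_Q)=\int_Qq\,f(\theta')\,d\lambda .
$$
By (4.2) and (4.6),
$$
|f(U_Q)-F_Q|\le C\epsilon t^{-1/2}\int_QG(y,z,t)|\theta(z,t)-\theta'|\,d\lambda(z).\tag{4.13}
$$

Since $f$ is increasing, between the jumps we have
$$
\partial_s|\theta(z,s)-\theta(z',s)|\ge-|\kappa(z,s)-\kappa(z',s)|\,|\theta(z,s)|^p.
$$
We integrate over $(t,1)$ and use (4.3) and $|z-z'|\le2|y-z|$. This gives
$$
|\theta(z,t)-\theta'|\le C\sum_{j\le m}\Big(\frac{|y-z|}{\ell_j}\Big)^\alpha|\theta_j(z)|^p+\sum_{j\le m}\sum_{i\in Z_j}|b_i||\chi_i(z)-\chi_i(z')|.
$$

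If $p<2$, the last sum vanishes. If $p=2$, then $z'=y$, and for $i\in Z_j$ with $j\le m$ we claim that
$$
\int G(y,z,t)|\chi_i(z)-\chi_i(y)|\,d\lambda(z)\le C(t/t_j)^{1/2}K(t)[\chi_i^*\lambda](y).
$$
Indeed, $|\chi_i(z)-\chi_i(y)|\le C\ell_j^{-d-1}|y-z|$. If $y\notin B(z_i,\ell_j)$, the integrand is supported in that ball, and the claim follows from (2.2). Otherwise the left side is at most $C\ell_j^{-d-1}$, while $K(t)[\chi_i^*\lambda](y)\ge c\ell_j^{-d}t^{-1/2}$.

The Gaussian factor in (2.2) absorbs $(|y-z|/\sqrt t)^\alpha$. Summing (4.13) over $Q$ therefore yields
$$
\sum_Q|f(U_Q)-F_Q|\le C\epsilon t^{-1/2}\sum_{j\le m}(t/t_j)^{\alpha/2}K(t)\mu_j\le C\epsilon t^{-1/2}M .
$$

*Step 2: different pieces.* This step is needed only if $p<2$. Then $f'$ is Hölder continuous with exponent $p-1$, so
$$
|f(V+W)-f(V)-f(W)|\le p|V|^{p-1}|W|.
$$
Take finitely many pieces of $E_m$ and add the terms $U_Q$ one at a time, in order of increasing generation $j$.

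When $W=U_{Q_i}$ with $i\in Z_j$ is added, the previous sum $V$ comes from $E_j\setminus Q_i$. By Lemma 4.1(b), the point $y$ has distance at least $\ell_j/2$ from $Q_i$ or from $E_j\setminus Q_i$. Since $|\theta|\le|b_i|\chi_i$ on $Q_i$, in either case (2.2), (4.2) and (4.6) give
$$
|V|^{p-1}|W|\le C\epsilon t^{-1/2}e^{-ct_j/t}K(t)[|b_i|\chi_i\lambda](y).
$$
Summing, and then exhausting $E_m$, we get $|f(U)-\sum_Qf(U_Q)|\le C\epsilon t^{-1/2}M$. $\Box$

For $i\in Z_m$ put $P_i(x,t)=\mathbf 1_{\{t>t_m\}}S(t)[\chi_i\lambda](x)$. The remainder consists of the following three terms, where $e$ is a function on $\Sigma$:
$$
\begin{aligned}
w_1&=S(t)\varphi-\sum_iP_i\int_{A_i}\varphi\,dy,\\
w_2&=\int_0^t\!\!\int\!\!\int_{\partial\Omega}\big[G(x,y,t-s)-G(x,z,t)\big]q(y,z,s)f(\theta(z,s))\,d\sigma(y)\,d\lambda(z)\,ds,\\
\mathcal Re&=\mathcal Ge-\sum_iP_i\iint_{W_i}e\,d\sigma\,ds .
\end{aligned}
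$$

**Lemma 4.4.** *On $\Sigma$ we have $|w_1|+|w_2|\le CM$. If $|e|\le t^{-1/2}M$, then also $|\mathcal Re|\le CM$.*

**Proof.** Let $(x,t)\in\Sigma$ and $y\in\Omega_m$. If $t>t_m$ and $y\in A_i$, then (2.4) gives
$$
|G(x,y,t)-P_i(x,t)|\le C(t_m/t)^{\alpha/2}k(x-y,t).
$$
If $t\le t_m$, then $G(x,y,t)\le Ce^{-ct_m/t}k(x-y,t)$, because $|x-y|>\ell_{m+1}$. Hence $|w_1|\le CM$.

Next, $\mathcal Re(x,t)$ is the integral of $e$ over $\partial\Omega\times(0,t)$ against a kernel bounded by
$$
C(s/t)^{\alpha/2}\big[k(x-y,t-s)+k(x-y,t)\big].
$$
This bound follows from (2.2) if $s$ and $t$ lie in the same interval $I_m$, and from (2.4) otherwise. In $w_2$ we apply (2.4) and use
$$
(|y-z|+\sqrt s)^\alpha q(y,z,s)\le Cs^{(\alpha-1)/2}k(y-z,s).
$$

In both cases we integrate in space by (2.7), (2.9) and (2.10). Put $J(s,t)=s^{-1}(s/t)^{\alpha/2}(1-s/t)^{-1/2}$. The resulting integrands in $s$ are bounded by
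$$
CJ(s,t)\sum_j\omega(s/t_j)K(t)\mu_j(x)\le CJ(s,t)(t/s)^{\alpha/4}M(x,t).\tag{4.14}
$$
Since $\int_0^tJ(s,t)(t/s)^{\alpha/4}ds\le C$, the lemma follows. $\Box$

**Proof of Theorem 1.1 in the present case.**

*Step 1: the error for a given $\xi$.* Consider the map
$$
e\mapsto f(U+w_1+w_2+\mathcal Re)-F
$$
on the Borel functions with $|e|\le t^{-1/2}M$, under the norm $\sup\sqrt t\,|e|/M$. By (4.11), (4.12) and Lemma 4.4, the argument of $f$ is bounded by $C\gamma^{1/p}t^{-a/2}$. On this range $f$ has Lipschitz constant $C\epsilon t^{-1/2}$. For small $\gamma$ the map is therefore a contraction of this set with constant $1/2$. Its fixed point satisfies
$$
F+e=f(U+w_1+w_2+\mathcal Re),\qquad |e|\le C\epsilon t^{-1/2}M.\tag{4.15}
$$

*Step 2: the choice of $\xi$.* Put $\tilde\xi_i=\iint_{W_i}e\,d\sigma\,ds$. By (4.15) and (2.10), for $t_m\le\tau\le1$,
$$
K(\tau)[\langle\tilde\xi\rangle_m\lambda]\le C\epsilon\sum_j\omega(t_m/t_j)K(\tau)\mu_j\quad\text{in }\mathbf R^N.\tag{4.16}
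$$
We have
$$
\sum_j\omega(t_m/t_j)\max\{1,\tau/t_j\}^{\alpha/8}\le C(\tau/t_m)^{\alpha/8},\qquad \sum_m\omega(t_m/t_j)\le C.
$$
By (4.9), $\tilde\xi$ satisfies (4.4) with an extra factor $C\epsilon$. Hence $\tilde\xi\in X$ for small $\gamma$.

We check that $\xi\mapsto\tilde\xi$ is continuous. Suppose a sequence in $X$ converges coordinatewise. Each value $\theta(z,t)$ is a continuous function of finitely many coordinates. Thus $U$ and $F$ converge pointwise, by dominated convergence.

The same is true of $w_2$ and, by induction, of each Picard iterate $e_l$ of Step 1, starting from $e_0=0$. Here we apply dominated convergence first in space and then in $s$, using the bounds (4.14) and (4.11), which are uniform on $X$. Since $|e-e_l|\le C2^{-l}t^{-(a+1)/2}$ uniformly on $X$, the function $e$ converges pointwise and boundedly on each $W_i$.

The Schauder–Tychonoff theorem now gives $\xi\in X$ with $\tilde\xi=\xi$. We fix this $\xi$.

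*Step 3: the solution.* Define $u=S(t)\varphi+\mathcal G[F+e]$. By (4.12), (4.15) and (2.9),
$$
\mathcal G[|F|+|e|]\le C\sum_j\min\{1,t/t_j\}^{\alpha/4}K(t)\mu_j\quad\text{in }\overline\Omega\times(0,1].\tag{4.17}
$$
So $u$ satisfies (1.4), by (2.5) and (4.9).

Identity (4.8) gives
$$
U=\int_0^t\!\!\int G(x,z,t)\kappa(z,s)f(\theta(z,s))\,d\lambda(z)\,ds+\sum_ib_iP_i .
$$
By the definition of $\kappa$, the first term on the right equals $\mathcal GF-w_2$. All sums and integrals converge absolutely by (4.9). Since $b_i=\int_{A_i}\varphi+\iint_{W_i}e$, we conclude that
$$
u=U+w_1+w_2+\mathcal Re\quad\text{on }\Sigma.
$$
By (4.15), $F+e=f(u)$. Thus $u$ solves (2.11).

*Step 4: the initial value.* Let
$$
\Lambda=\lim_{m\to\infty}\Big\|\sum_{j\ge m}\mu_j\Big\|,
$$
which is finite by (4.9). Summing (4.16) with $\tau=1$, we get for $m>n$
$$
\Big\|\sum_{l\ge m}\langle\xi\rangle_l\lambda\Big\|\le C\epsilon\Big\|\sum_{j>n}\mu_j\Big\|+C\omega(t_m/t_n)\Big\|\sum_j\mu_j\Big\|.
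$$
Since $\varphi\in\mathcal L^1_{uloc}(\Omega)$, (2.1) implies $\|\varphi\mathbf 1_{\{\delta\le\ell_m\}}\|_{1,1}\to0$. Consequently
$$
\lim_{m\to\infty}\Big\|\sum_{j\ge m}\langle b\rangle_j\lambda\Big\|\le C\epsilon\Lambda .
$$

In (4.7) we have $\|\mathbf 1_{E_n}\lambda\|<\infty$ for each $n$. Letting first $m\to\infty$ and then $n\to\infty$, we obtain the same bound for the tails of $\sum_j|\theta_j|^p\lambda$. Therefore $\Lambda\le C\epsilon\Lambda$, and $\Lambda=0$ for small $\gamma$.

Now (4.17) and (2.5) give $\|\mathcal Gf(u)(t)\|_{1,1}\to0$ as $t\to0$. Lemma 2.2 completes the proof. $\Box$

**Remark 4.1.** The loss of positivity cannot be avoided for any $p\in[p_*,2]$. Take a piece $Q\subset E_1$, a point $z\in Q$, and the nonnegative data $\varphi_s=c_0H_Q(\cdot,s)\in BUC(\Omega)$. By (2.2), $[\varphi_s]_{1,1}\le Cc_0$ uniformly in $s\in(0,t_1)$. So Theorem 1.1 applies for a small fixed $c_0$.

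The proof of the lower bound in (4.3) shows that $\int_{B(z,c)}H_Q(y,t)^p\,d\sigma\ge c/t$ for small $t$. A nonnegative solution of (2.11) would satisfy $u(t)\ge c_0H_Q(t+s)$, and hence $u(z,1)\ge c\,c_0^p\log(c/s)$. For small $s$ this contradicts (1.4). The solution constructed above therefore takes negative values, and it differs from the bounded solution with the same initial value.

## 5. Proof of Theorems 1.2 and 1.3

### 5.1 The half-line

In one dimension the time integral of the boundary flux obeys a maximum principle, provided that we impose a condition at the final time.

**Proof of Theorem 1.2.** Let $A=\|\varphi\|_{r,\rho}>0$. For the first assertion we scale to $\rho=1$. For the second we scale to $A=\gamma$, and then (1.3) means $\rho\ge1$. We write $C_A$ for constants that may also depend on $A$.

Put $\beta=\frac12-\frac1{2r}$. The assumption $r<p-1$ reads $\frac p{2r}>1-\beta$. The function $h(t)=S(t)\varphi(0)$ satisfies
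$$
|h(t)|+t|h'(t)|\le CAt^{-\frac1{2r}}\qquad(0<t\le\rho^2).
$$
We use the half derivative
$$
Dm(t)=\frac d{dt}\int_0^t\frac{m(s)\,ds}{\sqrt{\pi(t-s)}}=\frac{m(t)}{\sqrt{\pi t}}+\frac1{2\sqrt\pi}\int_0^t\frac{m(t)-m(s)}{(t-s)^{3/2}}\,ds,\tag{5.1}
$$
and look for functions $g$ and $m$ with
$$
g=h+Dm,\qquad m'=f(g).\tag{5.2}
$$

*Step 1: approximation.* Let $0<\tau<1/2$, and let $n=n(\tau)\ge1/\tau$ be large. Let $f_n$ be an odd nondecreasing $C^2$ function that equals $f$ on $[-n,n]$ and is constant near $\pm\infty$. For $m_0\in\mathbf R$, the Volterra equation
$$
g(t)=h(t)+\frac{m_0}{\sqrt{\pi t}}+\int_\tau^t\frac{f_n(g(s))}{\sqrt{\pi(t-s)}}\,ds
$$
has a unique solution in $C[\tau,1]$. It is $C^1$ on $(\tau,1]$ (see [11]) and depends continuously on $m_0$. Since $f_n$ is bounded, we can choose $m_0$ so that $g(1)=0$.

Set $m=m_0$ on $[0,\tau]$ and $m'=f_n(g)$ on $[\tau,1]$. Then $g=h+Dm$ on $[\tau,1]$.

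*Step 2: bounds on $m$.* Suppose $m$ has a positive maximum at $t_0\in[\tau,1]$. Then $g(t_0)\le0$, while $Dm(t_0)\ge m(t_0)/\sqrt{\pi t_0}$ by (5.1). Hence $m(t_0)\le CA$. By symmetry, $|m|\le CA$.

Next suppose $t^{-\beta}m(t)$ attains a positive maximum $\Lambda$ over $[\tau,1]$ at $t_0$. In the same way,
$$
g(t_0)\ge\Big(\frac\Lambda{\sqrt\pi}-CA\Big)t_0^{-\frac1{2r}},\qquad f_n(g(t_0))\le\beta\Lambda t_0^{\beta-1}.
$$
So either $\Lambda\le CA$ or $g(t_0)\ge\frac12\Lambda t_0^{-1/(2r)}$. By the first bound, the last quantity is at most $CA\tau^{-1/2}\le n$. In the second case we therefore get $(\Lambda/2)^p\le\Lambda$. Thus $|m|\le C_At^\beta$ on $[\tau,1]$.

We have shown that
$$
\sup_{s\le t}|m(s)|+t^{3/2}|h'(t)|\le Bt^\vartheta\qquad(\tau\le t\le1)\tag{5.3}
$$
both for $(B,\vartheta)=(CA,0)$ and for $(B,\vartheta)=(C_A,\beta)$.

*Step 3: bounds on $m'$.* We claim that (5.3) implies $(t-\tau)|m'(t)|\le CBt^\vartheta$.

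The function $(t-\tau)t^{-\vartheta}m'(t)$ vanishes at $\tau$ and at $1$. Suppose it has a positive maximum at $t_0$. Then $m''(t_0)<0$, so $g'(t_0)<0$. Put $l=t_0-\tau$ and $s_0=t_0-l/4$. By maximality,
$$
m'(s)\le m'(t_0)\big(1+2(t_0-s)/l\big)\qquad(s_0\le s\le t_0).
$$
Splitting (5.1) at $s_0$ and differentiating, we find
$$
\begin{aligned}
\sqrt\pi\,(Dm)'(t_0)&=\frac{m'(t_0)}{(t_0-s_0)^{1/2}}+\frac12\int_{s_0}^{t_0}\frac{m'(t_0)-m'(s)}{(t_0-s)^{3/2}}ds\\
&\qquad-\frac{m(s_0)}{2(t_0-s_0)^{3/2}}+\frac34\int_0^{s_0}\frac{m(s)\,ds}{(t_0-s)^{5/2}}\\
&\ge l^{-1/2}m'(t_0)-8Bt_0^\vartheta l^{-3/2}.
\end{aligned}
$$
On the other hand, $(Dm)'(t_0)<-h'(t_0)\le Bt_0^\vartheta l^{-3/2}$. Hence $l\,m'(t_0)\le CBt_0^\vartheta$. Negative minima are treated in the same way, and the claim follows.

Let $\tau\to0$. By the Ascoli–Arzelà theorem and (5.1), a subsequence converges locally uniformly on $(0,1]$ to a solution of (5.2). It satisfies
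$$
|m|+t|m'|\le CA,\qquad |g|\le C_At^{-(1-\beta)/p}.\tag{5.4}
$$

*Step 4: extension.* Suppose $A=\gamma$ and $\rho>1$. Put $\tilde m(t)=m(\min\{t,1\})$. On $[1,\rho^2]$, system (5.2) becomes
$$
g=h+D\tilde m+\int_1^t\frac{f(g(s))}{\sqrt{\pi(t-s)}}\,ds .
$$
By (5.1) and (5.4), $|h+D\tilde m|\le C\gamma t^{-1/(2r)}$ there. Since $\frac p{2r}>1-\beta$, we also have
$$
\int_1^t(t-s)^{-1/2}s^{-\frac p{2r}}ds\le Ct^{-\frac1{2r}}.
$$
For small $\gamma$, the contraction principle gives a solution with $|g|\le C\gamma t^{-1/(2r)}$ on $[1,\rho^2]$.

Thus in both cases the function $g^*(t):=\sup_{s\le t}s^{1/(2r)}|g(s)|$ is bounded by $C_A$ on $(0,\rho^2]$. By (5.4), it tends to $0$ as $t\to0$.

*Step 5: the solution.* Let
$$
\Pi g(x,t)=\int_0^t\frac{x\,e^{-x^2/4(t-s)}}{\sqrt{4\pi}\,(t-s)^{3/2}}\,g(s)\,ds
$$
be the caloric function with boundary value $g$, and let $S_D$ be the Dirichlet heat semigroup. We have $-\partial_x\Pi m=\Pi Dm$ and $S(t)\varphi=S_D(t)\varphi+\Pi h$. Define
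$$
u:=S(t)\varphi-\partial_x\Pi m=S_D(t)\varphi+\Pi g .
$$
At $x=0$ we have $u=g$ and $-\partial_xu=\partial_t\Pi m=m'=f(g)$.

Splitting the integral at $t/2$ gives $|\Pi g|\le Cg^*(t)t^{-1/(2r)}e^{-x^2/8t}$. Hence $\|\Pi g(t)\|_{L^r}\le Cg^*(t)\to0$, and $u$ is an $L^r_{uloc}$-solution. When $A=\gamma$, the same bounds give (1.4). $\Box$

### 5.2 The half-space

We use the weighted energy of Giga and Kohn [5] and the concavity method of Levine and Payne [10]. The condition $r\ge2p$ prevents a jump of the energy at the initial time.

**Proof of Theorem 1.3.** The assumptions imply $2a+2<N$. All integrals below carry the weight $e^{-|y|^2/4}$, and $\|\cdot\|_q$ is the corresponding norm on $\Omega$. Let $H$ be the Hilbert space with
$$
\|v\|_H^2=\|\nabla v\|_2^2+\frac a2\|v\|_2^2,
$$
and put
$$
\mathcal B(v)=\int_{\partial\Omega}|v|^{p+1},\qquad \mathcal E(v)=\frac12\|v\|_H^2-\frac{\mathcal B(v)}{p+1}.
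$$
Integration in $y_N$ over $(0,1)$ and the Schwarz inequality give
$$
\mathcal B(v)\le C\|v\|_{2p}^p\|v\|_H.\tag{5.5}
$$
The function $|y|^{-a}$ belongs to $H$ and has finite norm $\|\cdot\|_{2p}$. Fix $A$ so large that $\mathcal E(A|y|^{-a})<0$.

Suppose that $u$ is a solution on $[0,T]$. For $T_0<T$ set
$$
v(y,s)=(T_0-t)^{a/2}u\big(y\sqrt{T_0-t},t\big),\qquad s=\log\frac{T_0}{T_0-t}\in[0,\infty).
$$
Its initial value is $v_0=A|y|^{-a}\zeta(\sqrt{T_0}\,y)$. We take $T_0$ so small that $\mathcal E(v_0)<0$.

By Schauder estimates, $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$ are bounded for $\tau\le t\le T_0$, for each $\tau>0$. For $s>0$ and $\phi\in H\cap L^{2p}$ we therefore have
$$
\int_\Omega\phi\,\partial_sv=-(v,\phi)_H+\int_{\partial\Omega}f(v)\phi,\qquad \frac d{ds}\mathcal E(v)=-\|\partial_sv\|_2^2.\tag{5.6}
$$

Let $z=v-v_0$. Since $r\ge2p$, we have $\|z(s)\|_{2p}\to0$ as $s\to0$. We claim that $\liminf_{s\to0}\|z(s)\|_H=0$.

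Suppose not. Then $z/\|z\|_H\to0$ weakly in $H$, so $(v_0,z)_H=o(\|z\|_H)$. By (5.5), also $\mathcal B(z)=o(\|z\|_H)$. Taking $\phi=z$ in (5.6), we get for small $s>0$
$$
\frac12\frac d{ds}\|z\|_2^2\le-\|z\|_H^2-(v_0,z)_H+C\mathcal B(z)+C\mathcal B(v_0)^{\frac p{p+1}}\mathcal B(z)^{\frac1{p+1}}<0 .
$$
This is impossible, since $\|z(s)\|_2\to0$ as $s\to0$.

By the claim and (5.5), $\mathcal E(v(s_j))\to\mathcal E(v_0)$ along a sequence $s_j\to0$. Hence $J(s):=-\mathcal E(v(s))>0$ for all $s>0$. With $Y=\|v\|_2^2$, (5.6) gives
$$
\frac{Y'}2=(p+1)J+\frac{p-1}2\|v\|_H^2\ge(p+1)J,\qquad YJ'\ge\Big(\frac{Y'}2\Big)^2\ge\frac{p+1}2JY'.
$$
Thus $JY^{-(p+1)/2}$ is nondecreasing, and $Y'\ge c'Y^{(p+1)/2}$ for $s\ge1$ with some $c'>0$. So $Y$ blows up at a finite $s$. This contradicts the boundedness of $u$ for positive times. $\Box$
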